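\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title[Straightening geodesics in kirigami]{Straightening geodesics in kirigami,\\ one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sheet of paper with cuts can be pulled apart until the shortest paths between the two points of loading become taut. Han, Lewicka and Mahadevan proved that, for any finite set of straight cuts and any two boundary points, a single piecewise affine isometry maps all these paths onto one segment.

We give a short, self-contained proof of their theorem. We fold all vertices of the sheet onto one point, and then slide them along a line, one at a time, by a construction adapted from Brehm. The proof uses no information on how the geodesics or the cuts are arranged, and it also applies to interior points of loading.
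\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Paper folds easily and hardly stretches. When a sheet with cuts is pulled at two points, their separation is therefore limited by the length of a shortest path that joins them within the sheet. Han, Lewicka and Mahadevan \cite{HLM} showed that for two boundary points this limit is attained by a flat folding with finitely many creases; see \cite{CNLHM} for the mechanics of the problem. Their proof shrinks the cuts to a minimal forest, orders the geodesics, and folds each of the resulting regions through an analysis of cases.

For a convex sheet without cuts, Brehm's theorem \cite{Brehm} extends any $1$-Lipschitz map from a finite subset into the plane to a piecewise affine isometry; see also \cite{AT,PY}. Its proof adds one point at a time, and refolds the sheet along the straight segments issuing from that point. Cuts obstruct this procedure, because the region to be refolded may wrap around the end of a cut. We remove the obstruction by two observations:
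\begin{itemize}
\item[(i)] if the new position of a vertex is compatible with the current positions of \emph{all} vertices that it sees, then no wrapping occurs, and Brehm's construction moves that vertex while fixing the others;
\item[(ii)] finitely many such moves lead from the state in which all vertices coincide, to any $1$-Lipschitz placement of the vertices on a line.
\end{itemize}

The refolding in Lemma \ref{move} is Brehm's idea, with free edges treated like the ``blind zones'' in \cite{PY}. We prove it in full, and we use no theorem from the works cited. A folding that sends all vertices to one point also appears in the proof of Zalgaller's theorem \cite{Zalgaller} given in \cite{PY}. Among related results, the theorem of Krat and Akopyan (see \cite{PY}) approximates short maps of polyhedral surfaces by foldings, but it does not prescribe exact values. Foldings of disc-like sheets with prescribed boundary are constructed in \cite{Lang,BS,DK}.

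\section{The set-up and the main results}\label{setup}

We keep the setting of \cite{HLM}:
\begin{equation}\tag{S}\label{S}
\left[~\mbox{\begin{minipage}{0.86\textwidth}
The set $\Omega\subset\R^2$ is open, bounded and convex. The set of \emph{cuts} $L\subset\Omega$ is a union of finitely many closed segments of positive length, which may intersect.
\end{minipage}}\right.
\end{equation}
We also keep its definition of geodesics, which may touch the cuts or run along them:
\begin{equation}\tag{G}\label{G}
\left[~\mbox{\begin{minipage}{0.86\textwidth}
For $p,q\in\bar\Omega\setminus L$, let $\dist(p,q)\in[0,\infty]$ be the infimum of the lengths of piecewise $\mathcal C^1$ curves $\tau:[0,1]\to\bar\Omega\setminus L$ from $p$ to $q$. A \emph{geodesic} from $p$ to $q$ is a piecewise $\mathcal C^1$ curve $\sigma:[0,1]\to\bar\Omega$ of length $\dist(p,q)$ that is a uniform limit of such curves $\tau_k$.
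\end{minipage}}\right.
\end{equation}

By a \emph{piecewise affine isometry} we mean a continuous map $u:\bar\Omega\setminus L\to\R^2\subset\R^3$ with finitely many affine pieces, on each of which $(\nabla u)^T\nabla u=Id_2$. The construction is contained in the following statement, which does not mention geodesics.

\begin{theorem}\label{thm1}
Assume (\ref{S}). Let $f:\bar\Omega\setminus L\to[0,\infty)$ be locally $1$-Lipschitz, and let $A\subset\bar\Omega\setminus L$ be finite. Then there is a piecewise affine isometry $u$ with $u(x)=f(x)e_1$ for all $x\in A$.
\end{theorem}

Applied to the distance from $p$, it yields the main theorem of \cite{HLM}:

\begin{theorem}\label{thm2}
Assume (\ref{S}). Let $p,q\in\partial\Omega$ or, more generally, let $p,q$ lie in the same connected component of $\bar\Omega\setminus L$. Then there is a piecewise affine isometry $u$ such that:
\begin{itemize}
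\item[(i)] $u(p)=0$ and $u(q)=\dist(p,q)e_1$,
\item[(ii)] every geodesic $\sigma$ from $p$ to $q$ is mapped onto the segment $\overline{u(p)u(q)}$; more precisely,
$$u(\sigma(t))=\length(\sigma|_{[0,t]})\,e_1\quad\mbox{for all } t\in[0,1].$$
\end{itemize}
\end{theorem}

When $\sigma(t)\in L$, the value $u(\sigma(t))$ is read from the side of the cut on which $\sigma$ runs, that is, as $\lim_k u(\tau_k(t))$. We prove that this limit exists and has the stated value for every sequence $\tau_k$ as in (\ref{G}).

\medskip

The proof of Theorem \ref{thm1} has three steps:
\begin{itemize}
\item[(i)] opening the cuts, and dividing the part of the sheet seen from a vertex into triangles (section \ref{sec_open});
\item[(ii)] refolding these triangles so as to move that vertex (section \ref{sec_one});
\item[(iii)] scheduling the moves (section \ref{sec_all}).
\end{itemize}
In section \ref{sec_geo} we deduce Theorem \ref{thm2}, and we explain why the counterexample for interior points proposed in \cite{HLM} does not apply.

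\section{Proof of Theorem \ref{thm1}. Step 1: opening the cuts}\label{sec_open}

Triangulate a closed square $Q\supset\bar\Omega$ so that $L$ is a union of edges and the points of $A$ are vertices. Take the closed triangles apart, and glue them back along all common edges that are not contained in $L$. This gives a compact surface $M$ and a projection $\pi:M\to Q$. We call the triangles the \emph{faces} of $M$, we call the unglued edges \emph{free}, and we write $V$ for the set of vertices of $M$.

The projection is injective near each point of $M\setminus V$. It is a homeomorphism over $Q\setminus L$, which we regard as a subset of $M$. For $x,y\in M$ we abbreviate $|\pi(x)-\pi(y)|$ to $|x-y|$. A \emph{segment} or a \emph{triangle} in $M$ is a subset that $\pi$ maps homeomorphically onto a closed segment or a closed triangle.

A \emph{folding} of $M$, or of a triangle in $M$, is a continuous map to $\R^2$ that preserves distances on each of finitely many convex polygons, its \emph{pieces}, which lie in faces and cover the domain. A folding preserves the length of every segment. A folding of $M$ restricts to a piecewise affine isometry on $\bar\Omega\setminus L$.

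Fix $a\in V$. A \emph{ray} is a segment that starts at $a$ and continues until it first reaches another vertex or runs transversally into a free edge. If a ray ends at $v\in V$, we say that $a$ \emph{sees} $v$. The rays are parametrised by their initial directions in $M$, which form a circle or a closed arc. Only finitely many rays contain a given point other than $a$.

\begin{lemma}\label{fan}
Let finitely many rays from $a$ be called \emph{special}, including all rays that end at vertices.
\begin{itemize}
\item[(i)] The rays strictly between two consecutive special rays fill a set whose closure is a triangle $T$ with apex $a$. Its base lies on a free edge. Its other two sides, the \emph{legs}, begin with the two special rays.
\item[(ii)] Let $u$ be a folding of $M$, and let $u_T$ be a folding of $T$ for each such $T$. Suppose that the maps on consecutive triangles agree on their common special ray, and that $u_T=u$ on each leg from its first point of $V\setminus\{a\}$ onwards, if there is one. Then the maps $u_T$, extended by $u$ outside the triangles, form a folding of $M$ that equals $u$ on $V\setminus\{a\}$.
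\end{itemize}
\end{lemma}

\begin{proof}
A non-special ray crosses a sequence of glued edges and ends on a free edge. It meets each of them transversally and at an interior point, so all nearby rays meet the same sequence of edges. By connectedness, the sequence is constant between two consecutive special rays. This gives (i).

For (ii), let $U$ be the union of all rays, with the points of $V\setminus\{a\}$ removed. It is open in $M$, by the same stability of transversal crossings and because the faces at $a$ are covered by rays. A point of $U\setminus\{a\}$ is joined to $a$ by only one segment: going back from that point, two such segments have the same projection and can separate only at a vertex. Hence, within $U\setminus\{a\}$, two triangles meet only along a common special ray. On $T\setminus U$ we have $u_T=u$ by assumption. Thus the maps $u_T$ and $u|_{M\setminus U}$ agree on all overlaps of their domains, which form a finite closed cover of $M$. The resulting map is continuous, has finitely many pieces, and equals $u$ on $M\setminus U\supset V\setminus\{a\}$.
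\end{proof}

\section{Proof of Theorem \ref{thm1}. Step 2: moving one vertex}\label{sec_one}

\begin{lemma}\label{move}
Let $u$ be a folding of $M$, let $a\in V$, and let $b\in\R^2$ satisfy
\begin{equation}\label{compat}
|u(v)-b|\le|v-a|\quad\mbox{for every vertex $v$ that $a$ sees.}
\end{equation}
Then there is a folding of $M$ that sends $a$ to $b$ and equals $u$ on $V\setminus\{a\}$.
\end{lemma}

\begin{proof}
We may assume that $b\ne u(a)$. Define
$$g(x)=|u(x)-b|^2-|x-a|^2,\qquad Z=\{x\in M;~g(x)=0\},$$
and note that $g(a)>0$.

\smallskip

\emph{Step 1.} Let $S$ be a segment from $a$ that meets $Z$, and choose $x\in S\cap Z$. Define $u_S:S\to\R^2$ to be affine on $\overline{ax}$ with $u_S(a)=b$, and equal to $u$ from $x$ onwards. Since $x\in Z$, this map preserves length. In particular,
\begin{equation}\label{beyond}
g\le0\quad\mbox{on $S$, from $x$ onwards.}
\end{equation}
Moreover, $u_S$ does not depend on the choice of $x$. Indeed, if $x'\in S\cap Z$ lies beyond $x$, then $u_S$ maps $\overline{ax'}$ to a path from $b$ to $u(x')$ of length $|x'-a|=|u(x')-b|$. This path is straight, so $u_S$ is affine on $\overline{ax'}$.

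\smallskip

\emph{Step 2.} On each piece of $u$ the quadratic terms in $g$ cancel, so $g$ is affine there. Thus $Z$ is a finite union of convex polygons (possibly segments or points), each contained in a piece. Call a ray special if it contains a corner of one of these polygons, or ends at a vertex $v$. Every special ray meets $Z$; in the second case this follows from $g(a)>0\ge g(v)$, by (\ref{compat}).

Let $T$ be one of the triangles in Lemma \ref{fan}. We claim that there are points $x,y\in Z$, one on each leg of $T$, such that (see Figure \ref{fig}):
\begin{itemize}
\item[(a)] the segment $\overline{xy}\subset T$ lies in one piece of $u$, or
\item[(b)] $\overline{xy}$ is the base of $T$.
\end{itemize}
Suppose that a non-special ray in $T$ meets $Z$. Its first point in $Z$ is not a corner, so it lies on a side of one of the polygons that is transversal to the ray. This side cannot end on a non-special ray, nor can it cross the free base. It therefore reaches both legs, and (a) holds. Otherwise $g>0$ on all non-special rays in $T$, and so $g\ge0$ on $T$. Both legs meet $Z$, so (\ref{beyond}) gives $g=0$ at both ends of the base, and (b) holds.

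\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0,0)--(2.2,-0.55)--(2.8,0.98)--cycle;
\draw (4,-1)--(0,0)--(4,1.4);
\draw[line width=2pt] (4,-1.25)--(4,1.65);
\draw (2.2,-0.55)--(2.8,0.98);
\fill (0,0) circle (1.6pt) node[left]{$a$};
\fill (2.2,-0.55) circle (1.6pt) node[below]{$x$};
\fill (2.8,0.98) circle (1.6pt) node[above]{$y$};
\node at (0.3,1.3) {(a)};
\begin{scope}[xshift=6.3cm]
\fill[gray!25] (0,0)--(4,-1)--(4,1.4)--cycle;
\draw (4,-1)--(0,0)--(4,1.4);
\draw[line width=2pt] (4,-1.25)--(4,1.65);
\draw[dashed] (0,0)--(4,0.75);
\fill (0,0) circle (1.6pt) node[left]{$a$};
\fill (4,-1) circle (2.2pt) node[right]{$x$};
\fill (4,1.4) circle (2.2pt) node[right]{$y$};
\node at (0.3,1.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two cases in the proof of Lemma \ref{move}. The free edge is drawn thick. Only the shaded triangle is refolded: rigidly in (a), and with at most one crease in (b).}
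\label{fig}
\end{figure}

\smallskip

\emph{Step 3.} In both cases,
$$|u(x)-b|=|x-a|,\qquad |u(y)-b|=|y-a|,\qquad |u(x)-u(y)|\le|x-y|.$$
By the law of cosines, the angle $\beta=\angle\,u(x)\,b\,u(y)$ is at most $\alpha=\angle\,xay$. Crease the triangle $axy$ along the line through $a$ at the angle $(\alpha+\beta)/2$ from $\overline{ax}$, and fold it over. This reduces the angle between $\overline{ax}$ and $\overline{ay}$ to $\beta$. Composing with an isometry of the plane, we obtain a folding $u_T$ of $axy$ that is affine on these two sides and sends $a,x,y$ to $b,u(x),u(y)$.

In case (b), this defines $u_T$ on all of $T$. In case (a) we have $\beta=\alpha$, so there is no crease and $u_T=u$ on $\overline{xy}$; we set $u_T=u$ on the rest of $T$.

On each leg $S$ we now have $u_T=u_S$. By Step 1, $u_S$ can be computed from the first point of $S\cap Z$, which lies on the special ray that begins $S$. Hence the values of $u_T$ on that ray depend only on the ray, and $u_T=u$ on $S$ from the end of the ray onwards. Lemma \ref{fan} (ii) yields the required folding.
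\end{proof}

\section{Proof of Theorem \ref{thm1}. Step 3: moving all vertices}\label{sec_all}

We first extend $f$ to $M$. The nearest point projection onto $\bar\Omega$ is $1$-Lipschitz and maps $Q\setminus L$ into $\bar\Omega\setminus L$. Composing $f$ with it, we get a locally $1$-Lipschitz function on $Q\setminus L$. For each face $F$, this function is $1$-Lipschitz on the convex set $F\setminus L$, so it extends continuously to $F$. The extensions agree on the glued edges, which meet $L$ at most in their endpoints. Thus $f$ is defined on $M$ and is $1$-Lipschitz along every segment. In particular,
\begin{equation}\label{lip}
|f(v)-f(w)|\le|v-w|\quad\mbox{whenever $v$ sees $w$.}
\end{equation}

Let $\delta>0$ be the least value of $|v-w|$ over such pairs, and set
$$f_k=\min\{f,k\delta\},\qquad k=0,1,2,\ldots$$
Call $h:V\to\R$ \emph{attained} if some folding of $M$ equals $he_1$ on $V$. We show by induction that each $f_k$ is attained.

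For $k=0$, let $\varphi(t)$ be the distance from $t\in\R$ to the finite set of all coordinates of the points of $\pi(V)$. Then $\varphi$ is piecewise affine with slopes $\pm1$. The map $(x_1,x_2)\mapsto(\varphi(x_1),\varphi(x_2))$, composed with $\pi$, is a folding that sends $V$ to $0$.

Suppose that $f_k$ is attained. Change its values to those of $f_{k+1}$, one vertex at a time. Every function $h$ met on the way has $f_k\le h\le f_{k+1}$, and it satisfies
\begin{equation}\label{mix}
|h(v)-h(w)|\le|v-w|\quad\mbox{whenever $v$ sees $w$.}
\end{equation}
Indeed, say $h(w)\le h(v)$. If $h(w)=f(w)$, then $h(v)-h(w)\le f(v)-f(w)$ and (\ref{lip}) applies. Otherwise $h(w)\ge k\delta$, and so $h(v)-h(w)\le\delta$.

If $h$ results from changing an attained function at the single vertex $a$, then (\ref{mix}) gives (\ref{compat}) with $b=h(a)e_1$, so $h$ is attained by Lemma \ref{move}. Hence $f_{k+1}$ is attained. For large $k$ we have $f_k=f$ on $V\supset A$, which proves Theorem \ref{thm1}. \qed

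\section{Proof of Theorem \ref{thm2}. A remark on interior points}\label{sec_geo}

Every point of $\bar\Omega\setminus L$ has a convex neighbourhood in this set. Therefore $D=\dist(p,q)$ is finite, and $f=\min\{\dist(p,\cdot),D\}$ is locally $1$-Lipschitz. Let $u$ be the folding of $M$ constructed above for this $f$ and $A=\{p,q\}$. Then (i) holds.

Statement (ii) holds because a curve of length $D$ from $0$ to $De_1$ is straight. We give the details needed where the geodesic touches $L$. Let $\sigma$ and $\tau_k$ be as in (\ref{G}), and put
$$\ell(t)=\length(\sigma|_{[0,t]}),\qquad \rho(s,t)=\limsup_{k\to\infty}|u(\tau_k(s))-u(\tau_k(t))|.$$
Fix $t$, and take an open disc $B$ centred at $z=\sigma(t)$ that meets only those edges of the triangulation of $Q$ which contain $z$. All faces visited by a curve in $(B\cap Q)\setminus L$ are glued together at $z$. Since $u$ is $1$-Lipschitz on each face, the endpoints $x,y$ of such a curve satisfy
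$$|u(x)-u(y)|\le|x-z|+|z-y|.$$
For $s$ near $t$ and for large $k$, this applies to the part of $\tau_k$ between $s$ and $t$. It gives $\rho(s,t)\le|\sigma(s)-\sigma(t)|$, and so
\begin{equation}\label{rho}
\rho(s,t)\le|\ell(s)-\ell(t)|.
\end{equation}
As $\rho$ obeys the triangle inequality and $\ell$ is monotone, compactness extends (\ref{rho}) to all $s,t\in[0,1]$. Taking $s=0$ and $s=1$, we see that every limit point $c$ of the bounded sequence $u(\tau_k(t))$ satisfies
$$|c|\le\ell(t),\qquad |c-De_1|\le D-\ell(t).$$
The only such point is $c=\ell(t)e_1$. This proves Theorem \ref{thm2}. \qed

\begin{remark}
It is asserted in \cite[section 8]{HLM}, and repeated in \cite{CNLHM}, that the conclusion can fail for interior points $p,q$. Theorem \ref{thm2} contradicts this assertion. The argument given there takes a polygonal $\overline{pa_1a_2q}$ claimed to be a geodesic, and bounds $|u(q)-u(a_1)|$ by the length of a path from $a_1$ to $q$ that is shorter than $\overline{a_1a_2q}$. Such a bound is justified only when the path runs in $M$ and starts at the copy of $a_1$ visited by the polygonal. But in that case $\overline{pa_1}$ followed by this path is shorter than $\overline{pa_1a_2q}$, which is then not a geodesic. This does not affect the theorem of \cite{HLM} for boundary points.
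\end{remark}

\section{Discussion}

The geodesics enter the construction only through the Lipschitz function $\dist(p,\cdot)$, which is why they need not be found, ordered, or even known to be polygonal. The folding itself consists of one rectangular pleat, followed by repeated uses of Lemma \ref{move}.

As in \cite{HLM}, the layers of the folded sheet may overlap, and we do not ask whether they can be stacked without passing through one another. We have also made no attempt to keep the number of creases small. Both questions matter for sheets of positive thickness.

\end{document}
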